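\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}{\large\bf Mapping and Embedding of Two Arbitrary Metrics
in a Five-Dimensional Flat Manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{center}{\bf Abstract}\end{center}

In this paper we show that any two spacetimes have local $C^1$ isometric
embeddings in five-dimensional Minkowski space such that a prescribed
linear map carries one image onto the other. Every invertible map which
is not a multiple of a Lorentz transformation can be prescribed, and for
weak fields the embeddings are global. If both images must lie on a null
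hyper-cone, eight dimensions are enough. Both dimensions are optimal.
This corrects and improves a six-dimensional construction of de Siqueira,
which is valid only for conformally flat metrics. The results follow from
a theorem of Nash--Kuiper type for two metrics on a single hypersurface,
which we prove in every dimension and signature.

\section{Introduction}

De Siqueira \cite{S} proposed to compare a cosmological metric, associated
with dark matter and dark energy, with a metric describing ordinary
matter. He placed both on the null hyper-cone of a six-dimensional flat
manifold and related their phase-space variables by a linear
transformation. As we will see, the embedding works only when the second
metric is conformally flat, which excludes the Schwarzschild and Kerr
metrics. The underlying question remains. In how small a flat manifold can
two arbitrary metrics be embedded, so that a linear map takes one onto the
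other?

Much is known about one metric. An analytic spacetime embeds locally in
ten dimensions \cite{F}, and an explicit embedding of the Kerr spacetime
in twelve dimensions was found recently \cite{MS}. Embeddings in the
seven-dimensional hyper-cone are equivalent to conformal embeddings in
five dimensions, and smooth ones do not exist for Kerr \cite{DT}. In class
$C^1$ one extra dimension is enough for a Riemannian metric, by the
theorem of Nash and Kuiper \cite{N,K}. Their method has been extended to
indefinite metrics \cite[\S2.4.9]{G}, \cite{B}. Recent work improves the
H\"older exponent of the embedding, also in curved ambient spaces
\cite{CDS,I,IL}.

For two metrics, the closest work that we know is that of D'Ambra and
Datta \cite{DD1,DD2}. They look for one map which induces two given
Riemannian metrics from two Euclidean ones, and they work in high
codimension. For instance, the Lipschitz solutions of \cite{DD2} require
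at least $4n$ dimensions for an $n$-manifold. There the correspondence
between the points of the two metrics is given in advance. Here, as in
\cite{S}, the mapping is part of what has to be built.

We prove that, with this freedom, \emph{one extra dimension is enough for
both metrics}. If an $(n+1)$-manifold carries two metrics which are not
proportional at some point, then any two $n$-dimensional metrics of
suitable signatures are locally realized on one and the same $C^1$
hypersurface. For spacetimes this gives the optimal flat dimension, five,
and the optimal dimension for the hyper-cone, eight. By comparison, smooth
embeddings of a generic pair need at least sixteen dimensions.

The use of successive corrugations is due to Nash, Kuiper and Gromov.
Their scheme does not suffice here. To second order in its amplitude, a
corrugation of a hypersurface changes the two induced metrics by
proportional amounts, so it can correct only one of them. The new step is
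to correct the other with the terms of third order, in a frame which
becomes more anisotropic at every stage.

In Sec.~2 we recall the construction of \cite{S} and find its range of
validity. In Sec.~3 we compute the effect of one corrugation on two
metrics. In Sec.~4 we solve the algebraic problem which results. In
Sec.~5 we prove the main theorem and obtain the mapping. In Sec.~6 we
obtain the embeddings of two spacetimes. In Sec.~7 we show that the
dimensions cannot be lowered and that $C^1$ cannot be replaced by $C^2$.
Sec.~8 contains some final comments.

\section{The Six-Dimensional Hyper-Cone}

We use the signature $(+,-,-,-)$. The metric associated in \cite{S} with
dark matter and dark energy has the form
\begin{equation}\label{dark}
g_D=dt^2-e^{\kappa_1t-\kappa_2t^2}\,|d\mathbf{x}|^2,\qquad \kappa_2>0 .
\end{equation}
It is conformally flat and not flat. In \cite{S} the metric of ordinary
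matter is also written in conformally flat form, by means of normal
coordinates. However, the factor in Eq.~(3.32) of that paper depends on
the velocity, so it is not a function on the manifold. To see that this
cannot be repaired, even in class $C^1$, we need a regularity statement of
a classical kind; compare \cite{H}. Throughout the paper, $\xi\omega$
denotes the symmetric product
$\frac12(\xi\otimes\omega+\omega\otimes\xi)$ of two covectors.

\begin{lemma}\label{reg}
A conformal $C^1$ diffeomorphism $\varphi$ between smooth
pseudo-Riemannian manifolds $(M,g)$ and $(M',g')$ of dimension $n\ge3$ is
smooth.
\end{lemma}

\begin{proof}
The trace-free part of $\varphi^*g'$ vanishes. This is a first order
system $P(x,\varphi,d\varphi)=0$ with $P$ smooth. The symbol of its
linearization at $\xi\neq0$ sends a vector $V$ to the trace-free part of
$2\xi\omega$, where $\omega=g'(V,d\varphi\,\cdot)$. The symbol is
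injective, because $\xi\omega$ has rank at most two and cannot be a
nonzero multiple of $g$.

The difference quotients of $\varphi$ solve linear first order systems
with locally bounded right sides. Their coefficients converge locally
uniformly to the continuous coefficients of the linearization. The
interior $L^p$ estimates for operators with injective symbol give
$\varphi\in W^{2,p}_{\rm loc}$ for every $p<\infty$. The Schauder
estimates then give $\varphi\in C^\infty$.
\end{proof}

We also use the classical relation between the hyper-cone and conformal
geometry \cite{Br}. Let $h$ be a flat metric on $\R^N$. Let $\Sigma$ be a
four-dimensional $C^1$ submanifold, with nondegenerate induced metric,
contained in the hyper-cone $h(X,X)=0$. Given $X_0\neq0$ in $\Sigma$,
choose a null vector $Y$ with $h(X_0,Y)=1$. The section $h(X,Y)=1$ of the
hyper-cone consists of the points $X_0+Z-\frac12h(Z,Z)Y$ with
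$Z\perp X_0,Y$. It is therefore a flat space of dimension $N-2$. Since
$h(X,X)=h(X,dX)=0$ on $\Sigma$, the radial projection
\begin{equation}\label{proj}
X\longmapsto X/h(X,Y)
\end{equation}
is a conformal $C^1$ immersion of $\Sigma$, near $X_0$, in this flat
space. Hence $N\ge6$, and Lemma \ref{reg} gives the following.

\begin{proposition}\label{six}
A smooth spacetime with a $C^1$ isometric embedding in a hyper-cone of
$\R^N$, $N\le6$, is conformally flat.
\end{proposition}

\section{Corrugations and Two Induced Metrics}

Let $n\ge2$. We write the points of $\R^{n+1}$ as $(x,y)$, and $\alpha$
always takes the values $1,2$. Fix two constant nondegenerate quadratic
forms $\bar H_\alpha$ on $\R^{n+1}$ with the following property.
\begin{quote}
$(*)$ The restrictions $\bar G_1,\bar G_2$ of $\bar H_1,\bar H_2$ to the
hyperplane $y=0$ are nondegenerate, and the two normal lines of this
hyperplane are different.
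\end{quote}
Let $H_\alpha$ and $g_\alpha$ be uniformly continuous metrics on
$\R^{n+1}$ and on $\R^n$, respectively, with
\begin{equation}\label{close}
|H_\alpha-\bar H_\alpha|\le\delta,\qquad |g_\alpha-\bar G_\alpha|\le\delta
\end{equation}
everywhere. Single bars denote Euclidean norms in the coordinates. We look
for one function $u$ and two diffeomorphisms $\varphi_\alpha$ such that
$H_\alpha$ induces $\varphi_\alpha^*g_\alpha$ on the graph of $u$.

Write $H_\alpha=G^0_\alpha+2\beta_\alpha\,dy+c_\alpha\,dy^2$, where
$G_\alpha^0$ and $\beta_\alpha$ involve only the $dx^i$. For a covector
$p$ on $\R^n$ define
\begin{equation}
\begin{aligned}
G_\alpha&=G^0_\alpha+2\beta_\alpha p+c_\alpha p^2, &
\pi_\alpha&=\beta_\alpha+c_\alpha p,\\
b_\alpha&=G_\alpha^{-1}\pi_\alpha, &
k_\alpha&=c_\alpha-\pi_\alpha(b_\alpha).
\end{aligned}
\end{equation}
Thus $G_\alpha$ is the metric induced on the hyperplane $dy=p$, and
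$\det H_\alpha=k_\alpha\det G_\alpha$. For small $p$ and $\delta$, the
quantities $G_\alpha$, $k_\alpha$ and their inverses are uniformly
bounded. Moreover
\begin{equation}\label{var}
\begin{aligned}
G_\alpha(p+\omega)&=G_\alpha(p)+2\omega\pi_\alpha+c_\alpha\omega^2,\\
\frac{k_\alpha(p)}{k_\alpha(p+\omega)}
&=\frac{\det G_\alpha(p+\omega)}{\det G_\alpha(p)}
=1+2\omega(b_\alpha)+O(|\omega|^2).
\end{aligned}
\end{equation}
Denote by $\bar b_\alpha,\bar k_\alpha$ the values for $\bar H_\alpha$ at
$p=0$. The normal hyper-vectors of $y=0$ are $\partial_y-\bar b_\alpha$.
By $(*)$ they are different, so after a linear change of $x$ we may assume
\begin{equation}\label{b}
2(\bar b_2-\bar b_1)=\partial_1 .
\end{equation}

Given $u$ and $\varphi_\alpha$, we evaluate these quantities at
$(x,u(x),du(x))$ and define the two \emph{defects}
\begin{equation}
E_\alpha=\frac{\Gamma_\alpha-G_\alpha}{k_\alpha},\qquad
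\Gamma_\alpha=\varphi_\alpha^*g_\alpha .
\end{equation}
Our aim is $E_1=E_2=0$.

To measure the defects we use an auxiliary function $f$, two numbers
$0<\tau\le\sigma$, and the coframe
\begin{equation}\label{frame}
e^1=\sigma\,df,\qquad e^i=\tau\,dx^i\quad(i=2,\dots,n).
\end{equation}
The first vector of the dual frame is $e_1=\partial_1/(\sigma\,\partial_1f)$.
Double bars $\|\cdot\|$ denote the Euclidean norm of the components in
this coframe, and $I=\sum_{i=1}^n(e^i)^2$. We put
\begin{equation}
E=E_1,\qquad m=(E_2-E_1)/\sigma .
\end{equation}

Now fix a point $x$, a number $s$ and covectors $\xi,v,w$. Set $v_1=v$,
$v_2=v+\sigma w$, and change the first derivatives at $x$ as follows:
\begin{equation}\label{move}
du\to du+s\xi,\qquad
d\varphi_\alpha\to d\varphi_\alpha+
(d\varphi_\alpha\Gamma_\alpha^{-1}\omega_\alpha)\otimes\xi,\qquad
\omega_\alpha=s\pi_\alpha+k_\alpha v_\alpha .
\end{equation}

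\begin{lemma}\label{one}
Suppose that $\delta$, $\sigma$, $|du|$, $|d\varphi_\alpha-{\rm Id}|$ and
$|\partial_1f-1|$ are at most $\eps$. Suppose also that $|df|$, $|s|$,
$\|\xi\|$, $\|v\|$, $\|w\|$, $\|E\|$ and $\|m\|$ are at most $K_0$. If
$\eps$ is small, the increments in \eqref{move} are $O(\sigma)$. The new
values of $E$ and $m$ agree, up to errors of norm
$\|\cdot\|=O(\eps)$, with
\begin{equation}\label{model}
\begin{aligned}
E'&=E+2\xi v-s^2\xi^2,\\
m'&=m+2\xi w+s\,\xi(e_1)\,E'+s\,v(e_1)\,\xi^2 .
\end{aligned}
\end{equation}
The constants depend only on $\bar H_1,\bar H_2$ and $K_0$. In
particular, they do not depend on $\tau$.
\end{lemma}

\begin{proof}
We have $|e^i|=O(\sigma)$ for all $i$. Hence $|\xi|$, $|v|$ and $|w|$ are
$O(\sigma)$, and $|\Gamma_\alpha-G_\alpha|=O(\sigma^2)$. This gives the
first assertion.

Under \eqref{move}, $\Gamma_\alpha$ increases by
$2\xi\omega_\alpha+\Gamma_\alpha^{-1}(\omega_\alpha,\omega_\alpha)\xi^2$,
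and $G_\alpha$ increases by $2s\xi\pi_\alpha+c_\alpha s^2\xi^2$. The new
value of $\Gamma_\alpha-G_\alpha$ is therefore exactly
\begin{equation}
k_\alpha(E_\alpha+2\xi v_\alpha)+
\big[\Gamma_\alpha^{-1}(\omega_\alpha,\omega_\alpha)-c_\alpha s^2\big]\xi^2 .
\end{equation}
Replacing $\Gamma_\alpha^{-1}$ by $G_\alpha^{-1}$, we find that the scalar
in brackets is
\begin{equation}
-k_\alpha s^2+2k_\alpha s\,v_\alpha(b_\alpha)+O(\sigma^2).
\end{equation}
Put $\hat E_\alpha=E_\alpha+2\xi v_\alpha-s^2\xi^2$. We divide by the new
value of $k_\alpha$ and use \eqref{var}. The new defect is
\begin{equation}\label{new}
\hat E_\alpha+2s\,\xi(b_\alpha)\,\hat E_\alpha
+2s\,v_\alpha(b_\alpha)\,\xi^2+O(\sigma^2).
\end{equation}
The remainder is a sum of scalars of size $O(\sigma^2)$ times the tensors
$\hat E_\alpha$ and $\xi^2$. It is thus $O(\sigma^2)$ in the norm
$\|\cdot\|$, whatever the value of $\tau$.

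For $\alpha=1$, \eqref{new} is $E'+O(\sigma)$. Since
$\hat E_2-\hat E_1=\sigma(m+2\xi w)$ and $v_2-v_1=\sigma w$, the
difference of the two new defects is
\begin{equation}
\sigma(m+2\xi w)+2s\,\xi(b_2-b_1)\,E'+2s\,v(b_2-b_1)\,\xi^2+O(\sigma^2).
\end{equation}
By \eqref{b}, $2(b_2-b_1)=\partial_1+O(\eps)$. Hence
$2\xi(b_2-b_1)=\sigma\xi(e_1)+O(\eps\sigma)$, and the same holds for $v$.
Division by $\sigma$ gives the second line of \eqref{model}.
\end{proof}

The change \eqref{move} is carried out by the basic formula of convex
integration \cite{G}. We call a map on $\R^n$ \emph{regular} if it is
smooth and its derivatives of every positive order are bounded. A
\emph{loop} is a $2\pi$-periodic function of $t$ whose mean
$\langle\cdot\rangle$ is zero.

\begin{lemma}\label{corr}
Let $U:\R^n\to\R^N$ and $\ell:\R^n\to\R$ be regular. Let $\Phi(x,t)$ be
bounded, uniformly continuous, and a loop for each $x$. For every
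$\eps'>0$ there are $\lambda>0$ and a regular map $\tilde U$ with
$\tilde U(0)=U(0)$ and
\begin{equation}
|\tilde U-U|\le\eps',\qquad
|d\tilde U-dU-\Phi(x,\lambda\ell(x))\otimes d\ell|\le\eps' .
\end{equation}
\end{lemma}

\begin{proof}
Mollify $\Phi$ in $(x,t)$. This changes it uniformly as little as we wish,
and it remains a loop. Its primitive $P(x,t)=\int_0^t\Phi$ is then
periodic in $t$, and bounded together with all its derivatives. Take
$\tilde U=U+\lambda^{-1}[P(x,\lambda\ell(x))-P(0,\lambda\ell(0))]$ with
$\lambda$ large.
\end{proof}

\section{Reduction of the Two Defects}

In this section $E$ and $m$ are symmetric matrices, and \eqref{model} is
an exact rule, which we call a \emph{move}. Let
$I'=\sum_{i=2}^n(e^i)^2$. A covector or a symmetric form is
\emph{transverse} if it involves only $e^2,\dots,e^n$.

\begin{lemma}\label{stage}
There are numbers $\rho\in(\frac34,1)$ and $\nu>0$, and constant
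covectors $\xi_1,\dots,\xi_J$, depending only on $n$, with the following
property. For
\begin{equation}
\|E^{(0)}-I\|\le\nu,\qquad\|m^{(0)}\|\le\nu,
\end{equation}
there are $s_j,v_j,w_j$ and scalars $r_j$, $j=1,\dots,J$, such that:
\begin{enumerate}
\item[(i)] they are continuous functions of
$(E^{(0)},m^{(0)},t_1,\dots,t_j)$, periodic in the phases and with zero
mean in $t_j$;
\item[(ii)] $r_j=0$ unless $\xi_j$ is transverse;
\item[(iii)] for all values of the phases, the successive moves
$(\xi_j;s_j,v_j,w_j)$ take $(E^{(0)},m^{(0)})$ to
\begin{equation}\label{end}
E=\rho\,(e^1+z)^2+\tfrac14I',\qquad m=0,\qquad
\text{where } z=\textstyle\sum_jr_j\xi_j .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=1-\theta^2$. The number $\theta\in(0,\frac12)$ is fixed below,
and $\nu\le\theta^2$ is chosen after it. Constants in $O(\cdot)$ depend
only on $n$.

\emph{First part.} We make $2(n-1)$ moves with $r=0$, in the directions
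$\xi_{i\pm}=e^1\pm e^i$, $i=2,\dots,n$. With $X=E^{(0)}-I$, put
\begin{equation}\label{Vg}
V_{i\pm}=\frac{\theta^2+X_{11}}{2(n-1)}\pm\frac{X_{1i}}2,\qquad
\gamma_{i\pm}=-\frac{m^{(0)}_{11}}{n-1}\mp m^{(0)}_{1i}.
\end{equation}
We drop the indices and look for a loop $s=A\cos t+B\cos2t$ with
\begin{equation}
\langle s^2\rangle=\tfrac12(A^2+B^2)=V,\qquad
\langle s^3\rangle=\tfrac34A^2B=\gamma .
\end{equation}
For $X=m^{(0)}=0$ a solution is $A=\theta/\sqrt{n-1}$, $B=0$, and the
Jacobian there is $\frac34A^3\neq0$. For small $\nu$ there is therefore a
continuous solution, with $|s|\le2\theta$.

Take $v=\frac12(s^2-V)\xi$, which is a loop. Since $\xi(e_1)=1$, the move
gives
\begin{equation}
E'=E-V\xi^2,\qquad m'=m+\tfrac12\gamma\xi^2+R+2\xi w,
\end{equation}
where
\begin{equation}
R=sE'+\tfrac12(s^3-Vs-\gamma)\xi^2 .
\end{equation}
Here $R$ is a loop of size $O(\theta)$. Choose the loop
\begin{equation}
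w=\tfrac12R(e_1,e_1)\,\xi-R(e_1,\cdot).
\end{equation}
Then $(2\xi w)(e_1,\cdot)=w+w(e_1)\xi=-R(e_1,\cdot)$. Thus $R+2\xi w$ is
transverse and of size $O(\theta)$.

By \eqref{Vg}, the first row of $E^{(0)}-\sum V\xi^2$ is
$(\rho,0,\dots,0)$, and the first row of
$m^{(0)}+\frac12\sum\gamma\xi^2$ is zero. After these moves,
\begin{equation}
E=\rho\,(e^1)^2+S,\qquad S=I'+O(\theta^2),\qquad m=O(\theta),
\end{equation}
and both $S$ and $m$ are transverse.

\emph{Second part.} Choose transverse covectors $\zeta_l$ whose squares
are a basis of the transverse symmetric forms and satisfy
$\sum\zeta_l^2=I'$. To find them, take any basis of squares. Its sum is
positive definite, and a linear change of variables turns this sum into
$I'$. Write
\begin{equation}
S-\tfrac14I'=\sum\Lambda_l\zeta_l^2,\qquad m=\sum\mu_l\zeta_l^2 .
\end{equation}
Then $\Lambda_l=\frac34+O(\theta^2)$ and $\mu_l=O(\theta)$. We now fix
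$\theta$ so that $\Lambda_l\ge\frac12$ and $\mu_l^2\le\rho/32$.

Dropping the index $l$, we solve
\begin{equation}\label{AB}
A^2+\rho B^2=\Lambda,\qquad\rho AB=-\mu
\end{equation}
continuously, by taking $A>0$ with
$A^2=\frac12\big(\Lambda+\sqrt{\Lambda^2-4\mu^2/\rho}\big)$ and
$B=-\mu/(\rho A)$. Let $z$ be the sum of the terms $r_j\xi_j$ of the
preceding moves. It is transverse. In the direction $\xi=\zeta$ we take
\begin{equation}
\begin{aligned}
s&=\sqrt2A\cos t, &
v&=\rho r\,(e^1+z)+\tfrac12(s^2+\rho r^2-\Lambda)\zeta,\\
r&=\sqrt2B\cos t, &
w&=-\tfrac12(\rho sr+\mu)\zeta .
\end{aligned}
\end{equation}
By \eqref{AB}, all four are loops. Since $\zeta(e_1)=0$ and
$v(e_1)=\rho r$, the move gives
\begin{equation}
\begin{aligned}
E'&=E+\rho\big[(e^1+z+r\zeta)^2-(e^1+z)^2\big]-\Lambda\zeta^2,\\
m'&=m-\mu\zeta^2 .
\end{aligned}
\end{equation}
One such move for each $l$ leads to \eqref{end}.
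\end{proof}

By compactness there is a number $K\ge1$, depending only on $n$, which
bounds all the loops, the $\xi_j$, the intermediate values of $E$ and $m$,
and the sum $\sum_j|r_j|\,\|\xi_j\|$.

\section{The Mapping}

We now alternate Lemmas \ref{corr} and \ref{stage}. Note that \eqref{end}
is again $E=I$, $m=0$ in a smaller coframe. The function $f$ is there to
keep the first element of the new coframe an exact differential.

\begin{theorem}\label{main}
Let $n\ge2$ and let $\bar H_1,\bar H_2$ satisfy $(*)$. For every $\eps>0$
there is $\delta>0$ with the following property. For all uniformly
continuous metrics $H_\alpha,g_\alpha$ satisfying \eqref{close}, there are
a $C^1$ function $u$ on $\R^n$ and $C^1$ diffeomorphisms
$\varphi_1,\varphi_2$ of $\R^n$ such that the graph $F(x)=(x,u(x))$
satisfies
\begin{equation}\label{goal}
F^*H_1=\varphi_1^*g_1,\qquad F^*H_2=\varphi_2^*g_2 .
\end{equation}
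Moreover $u(0)=0$, $\varphi_\alpha(0)=0$, $|du|\le\eps$ and
$|d\varphi_\alpha-{\rm Id}|\le\eps$.
\end{theorem}

\begin{proof}
We may decrease $\eps$, and we assume $\eps<\frac12$. The constants $C$
below depend only on $\bar H_1,\bar H_2$. We will choose first $\eps$,
then $\sigma_0\le\eps$, and last $\delta\le\eps$. Put
\begin{equation}
\sigma_q=\rho^{q/2}\sigma_0,\qquad\tau_q=2^{-q}\sigma_0,\qquad
K_0=2+3K .
\end{equation}
Since $\rho>\frac34$, we have $\tau_q/\sigma_q\le3^{-q/2}$ and
$\sum_q\tau_q/\sigma_q<3$.

We construct regular maps
$U_q=(u_q,\varphi_{1,q},\varphi_{2,q},f_q)$, vanishing at $0$. In the
coframe \eqref{frame} defined by $(f_q,\sigma_q,\tau_q)$ they will satisfy
\begin{equation}\label{ind}
\|E-I\|\le\nu,\qquad\|m\|\le\nu .
\end{equation}
They will also satisfy
\begin{equation}\label{bounds}
|du|\le\eps,\quad|d\varphi_\alpha-{\rm Id}|\le\eps,\quad
|\partial_1f-1|\le\eps,\quad|df|\le K_0 .
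\end{equation}

\emph{The start.} Take $u_0=0$, $f_0=x^1$, and the linear maps
\begin{equation}
\varphi_{\alpha,0}=
({\rm Id}+\bar k_\alpha\sigma_0^2\,\bar G_\alpha^{-1})^{1/2}
={\rm Id}+O(\sigma_0^2).
\end{equation}
They satisfy
$\varphi_{\alpha,0}^*\bar G_\alpha=\bar G_\alpha+\bar k_\alpha\sigma_0^2\sum(dx^i)^2$.
For $\delta=0$ we would have $E=I$ and $m=0$. Hence \eqref{ind} holds when
$\delta$ is small in terms of $\sigma_0$.

\emph{One stage.} Suppose that $U_q$ is given. We keep its coframe fixed
during the stage, and call $E^{(0)}(x),m^{(0)}(x)$ its normalized defects.
These are uniformly continuous functions of $x$. Each $\xi_j$ of Lemma
\ref{stage} is a constant combination of $\sigma_q\,df_q$ and the
$\tau_q\,dx^i$. Hence $\xi_j=d\ell_j$ with $\ell_j$ regular.

Suppose that $j-1$ corrugations have been made, with phases
$t_i(x)=\lambda_i\ell_i(x)$. Evaluate the loops $s_j,v_j,w_j,r_j$ at
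$(E^{(0)}(x),m^{(0)}(x),t_1(x),\dots,t_{j-1}(x))$. Form $\omega_\alpha$ as
in \eqref{move}, using the current maps. Apply Lemma \ref{corr} to the
current $U$, with $\ell=\ell_j$ and
\begin{equation}
\Phi=\big(s_j,\ d\varphi_1\Gamma_1^{-1}\omega_1,\
d\varphi_2\Gamma_2^{-1}\omega_2,\ r_j/\sigma_q\big).
\end{equation}
This is a loop, because it is linear in $(s_j,v_j,w_j,r_j)$ with
coefficients independent of $t$. It is bounded and uniformly continuous.

The metrics are uniformly continuous, and the coframe has a bounded
inverse. We can therefore take the error $\eps'\le\sigma_q$ of Lemma
\ref{corr} so small that two conditions hold.
\begin{itemize}
\item The new $E$ and $m$ differ by at most $\eps$, in the norm
$\|\cdot\|$, from the values given by the pointwise change \eqref{move}.
\item The errors in $df$ over the whole stage add up to a covector $\chi$
with $|\chi|\le2^{-q-1}\eps$ and $\|\sigma_q\chi\|\le\eps$.
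\end{itemize}

The rule \eqref{model} is affine in $(E,m)$, with bounded coefficients. By
Lemma \ref{one} and induction on $j$, the true values of $E$ and $m$ after
$j\le J$ corrugations are within $C\eps$ of the values in Lemma
\ref{stage}. For small $\eps$ they remain bounded by $K_0$, as Lemma
\ref{one} requires.

Let $U_{q+1}$ be the result of the $J$ corrugations. Then
\begin{equation}\label{df}
df_{q+1}=df_q+z/\sigma_q+\chi,\qquad z(\partial_1)=0,\qquad
|z|\le K\tau_q .
\end{equation}
The new coframe is
\begin{equation}
\sqrt\rho\,(e^1+z+\sigma_q\chi),\qquad\tfrac12e^2,\ \dots,\ \tfrac12e^n .
\end{equation}
The matrix of this change of coframe and its inverse are bounded by $C$.
By \eqref{end}, the defects of $U_{q+1}$ satisfy $\|E-I\|\le C\eps$ and
$\|m\|\le C\eps$ in the new coframe. We fix $\eps$ so that
$C\eps\le\nu$. This is \eqref{ind} for $q+1$.

\emph{The bounds \eqref{bounds}.} Summing \eqref{df} over the stages gives
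$|\partial_1f_q-1|\le\eps$ and $|df_q|\le1+3K+\eps\le K_0$. By Lemma
\ref{one}, each corrugation of stage $q$ changes $du$ and
$d\varphi_\alpha$ by at most $C\sigma_q$. The total change is at most
$CJ\sigma_0/(1-\sqrt\rho)$. For small $\sigma_0$, the first two bounds in
\eqref{bounds} therefore hold after every corrugation. This closes the
induction.

\emph{The limit.} The last estimate also shows that $du_q$ and
$d\varphi_{\alpha,q}$ converge uniformly. The maps vanish at $0$, so they
converge in $C^1_{\rm loc}$ to maps $u,\varphi_\alpha$. By \eqref{ind},
$|E_\alpha|\le C\sigma_q^2\to0$, which gives \eqref{goal}. Finally, a
$C^1$ map of $\R^n$ with $|d\varphi_\alpha-{\rm Id}|\le\eps<\frac12$ is a
diffeomorphism.
\end{proof}

\begin{corollary}\label{local}
Let $H_1,H_2$ be continuous metrics on a manifold $W$ of dimension
$n+1\ge3$. Let $\Pi\subset T_oW$ be a hyperplane which is nondegenerate
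for both metrics and has two different normal lines. Let
$(M_\alpha,g_\alpha)$ be $n$-manifolds with continuous metrics of the
signatures of $H_\alpha|_\Pi$, and let $x_\alpha\in M_\alpha$.

Then there is a $C^1$ hypersurface $\Sigma\subset W$ through $o$ with
$C^1$ isometries $\varphi_\alpha$ from $(\Sigma,H_\alpha)$ onto
neighborhoods of $x_\alpha$, such that $\varphi_\alpha(o)=x_\alpha$.
\end{corollary}

\begin{proof}
Choose coordinates centered at $o$ with $\Pi=\{dy=0\}$, and put
$\bar H_\alpha=H_\alpha(o)$. Choose coordinates centered at $x_\alpha$
with $g_\alpha(0)=\bar G_\alpha$. With cutoff functions of small support,
we extend the four metrics from neighborhoods of the origin to uniformly
continuous metrics satisfying \eqref{close}. Now apply Theorem
\ref{main} and restrict to a small ball.
\end{proof}

The mapping between the two metrics is
$\psi=\varphi_2\circ\varphi_1^{-1}$.

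The condition on the normal lines is mild. They coincide exactly when the
conormal of $\Pi$ is an eigenvector of $H_2H_1^{-1}$. If $H_1$ and $H_2$
are not proportional at $o$, such hyperplanes form a nowhere dense set.
This gives a dichotomy. If the two ambient metrics are conformal, the
metrics which they induce on a hypersurface are conformal. If they are not
proportional at some point, the two induced metrics can be prescribed
independently near that point.

For example, there is a $C^1$ surface in $\R^3$ which is isometric to a
piece of the plane, while its image under $(x,y,z)\mapsto(x,y,2z)$ is
isometric to a piece of the unit sphere.

\section{The Embedding}

Let $\eta$ be the metric of five-dimensional Minkowski space $\R^{1,4}$.
In the next two theorems, $(M_1,g_1)$ and $(M_2,g_2)$ are arbitrary
four-dimensional spacetimes with continuous metrics, and
$x_\alpha\in M_\alpha$ are arbitrary events. One of them may be
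\eqref{dark}, and the other any metric of ordinary matter.

\begin{theorem}\label{flat}
Let $T$ be an invertible linear map of $\R^{1,4}$ which is not a multiple
of a Lorentz transformation. There are neighborhoods $\Omega_\alpha$ of
$x_\alpha$ and $C^1$ isometric embeddings
$F_\alpha:\Omega_\alpha\to\R^{1,4}$ such that
\begin{equation}\label{T}
T\big(F_1(\Omega_1)\big)=F_2(\Omega_2),\qquad TF_1(x_1)=F_2(x_2).
\end{equation}
Moreover, there is $\delta>0$, depending only on $T$, with the following
property. If $g_1,g_2$ are uniformly continuous metrics on $\R^4$ whose
components differ everywhere from those of Minkowski space by at most
$\delta$, one can take $\Omega_1=\Omega_2=\R^4$.
\end{theorem}

\begin{proof}
Let $H_1=\eta$ and $H_2=T^*\eta$. They are not proportional. The
hyperplanes which contain a timelike vector of $H_1$ and a timelike vector
of $H_2$ form a nonempty open set, and they are Lorentzian for both
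metrics. One of them has different normal lines. Let $\iota$ be the
inclusion of the hypersurface given by Corollary \ref{local}, and put
\begin{equation}\label{F}
F_1=\iota\circ\varphi_1^{-1},\qquad F_2=T\circ\iota\circ\varphi_2^{-1}.
\end{equation}
Then $F_\alpha^*\eta=g_\alpha$ and \eqref{T} holds. For the global
statement, make affine changes of coordinates in the two copies of
$\R^4$ so that $x_\alpha=0$ and $g_\alpha$ is close to $\bar G_\alpha$.
Then use Theorem \ref{main}.
\end{proof}

The condition on $T$ is necessary, because a multiple of a Lorentz
transformation makes $g_1$ and $g_2$ homothetic.

We now return to the hyper-cone. On $\R^8$, with coordinates
$X\in\R^{1,4}$ and $y_1,y_2,y_3$, consider the flat metric of signature
$(2,6)$ and the linear map
\begin{equation}\label{eight}
\begin{aligned}
h&=\eta(X,X)-y_1^2-y_2y_3,\\
T(X,y_1,y_2,y_3)&=(DX,\,y_1,\,y_2,\,y_3+y_1),
\end{aligned}
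\end{equation}
where $D={\rm diag}(1,1,1,1,2)$.

\begin{theorem}\label{cone}
There are neighborhoods $\Omega_\alpha$ of $x_\alpha$ and $C^1$ isometric
embeddings $F_\alpha:\Omega_\alpha\to(\R^8,h)$, both with values in the
hyper-cone $h=0$, which satisfy \eqref{T} for the map \eqref{eight}.
\end{theorem}

\begin{proof}
Let $W$ be the five-dimensional graph
\begin{equation}
y_1=\eta(DX,DX)-\eta(X,X),\qquad y_2=1,\qquad y_3=\eta(X,X)-y_1^2 .
\end{equation}
Substitution shows that both $h$ and
$T^*h=\eta(DX,DX)-y_1^2-y_2y_3-y_1y_2$ vanish at the points of $W$. Thus
$W$ and $T(W)$ lie in the hyper-cone. The metrics induced on $W$ by $h$
and $T^*h$ are
\begin{equation}
H_1=\eta(dX,dX)-dy_1^2,\qquad H_2=\eta(D\,dX,D\,dX)-dy_1^2 .
\end{equation}
At $X=0$ they equal $\eta$ and $D^*\eta$, which are Lorentzian and not
proportional. Choose $\Pi$ as in the previous proof, apply Corollary
\ref{local} in $W$, and define $F_\alpha$ by \eqref{F}.
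\end{proof}

\section{Optimal Dimensions and Regularity}

By Lemma \ref{reg}, a smooth spacetime with a $C^1$ isometric embedding in
a flat four-dimensional space is flat. Hence the dimension five in Theorem
\ref{flat} is optimal, already for \eqref{dark}. The dimension eight in
Theorem \ref{cone} is optimal as well.

\begin{theorem}\label{seven}
Let $g_1$ be a Kerr metric with nonzero mass and rotation, and let $g_2$
be the metric \eqref{dark}. Let $h$ be a flat metric of any signature on
$\R^N$, $N\le7$. No open subsets of these two spacetimes have $C^1$
isometric embeddings in the hyper-cone $h=0$ whose images are related by
an invertible linear map.
\end{theorem}

\begin{proof}
We use the following result of Dunajski and Tod \cite[Sec.~2.1]{DT}. If a
spacetime has a smooth conformal embedding in a flat five-dimensional
space, then the quadratic invariant of its Weyl spinor is real. For Kerr
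this invariant is not real on a dense open set. So no open subset of Kerr
has such an embedding, and none is conformally flat. By Proposition
\ref{six}, only $N=7$ remains.

Suppose that the embeddings exist. Let $T$ be the linear map and $\Sigma$
the image of the subset of Kerr, with the origin removed. Both $h$ and
$h'=T^*h$ vanish at the points of $\Sigma$. If $h'$ were a multiple of
$h$, the two metrics would be homothetic. By Lemma \ref{reg}, an open
subset of Kerr would then be conformally flat. Hence $h'$ is not a
multiple of $h$.

We claim that some homogeneous polynomial $P$ vanishes on an open part of
$\Sigma$, with $dP$ and $dh$ independent at a point $X_0$ of that part. If
$P=h'$ does not work, every $X\in\Sigma$ is an eigenvector of $h^{-1}h'$.
The eigenvalue is continuous, hence locally constant. An open part of
$\Sigma$ then lies in a proper subspace, and so in the kernel of a nonzero
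linear form $P$. For this form, $dP$ and $dh$ are dependent only along one
line. This proves the claim.

Near $X_0$, the set $h=P=0$ is a smooth five-dimensional cone. It meets
the flat five-dimensional section $h(X,Y)=1$ of Sec.~2 in a smooth
hypersurface. The projection \eqref{proj} is a conformal $C^1$ local
diffeomorphism from $\Sigma$ to this hypersurface. By Lemma \ref{reg}, we
obtain a smooth conformal embedding of an open subset of Kerr in a flat
five-dimensional space. This is a contradiction.
\end{proof}

The situation changes completely for more regular embeddings.

\begin{proposition}
Let $g_1,g_2$ be smooth metrics in dimension $n\ge2$.
\begin{enumerate}
\item[(i)] Suppose that they have $C^2$ isometric embeddings in a flat
$\R^{n+1}$ satisfying \eqref{T} for an invertible $T$. If $g_1$ is flat on
$\Omega_1$, then $g_2$ is flat on $\Omega_2$.
\item[(ii)] Let $N<n^2$. For large $r$, the $r$-jets at $(x_1,x_2)$ of the
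pairs which have smooth embeddings in a flat $\R^N$ satisfying \eqref{T},
for some invertible $T$, form a set of measure zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Gauss equation holds for $C^2$ embeddings. Indeed, under smooth
approximation in $C^2$, the curvatures converge as distributions and the
second fundamental forms converge uniformly. So the metric is flat exactly
when the second fundamental form has rank at most one. This rank is
preserved by $T$.

(ii) We have $g_1=F^*h$ and $g_2=\chi^*F^*(T^*h)$, where $F=F_1$ and
$\chi$ is a local diffeomorphism with $\chi(x_2)=x_1$. The $r$-jet of the
pair is a polynomial function of $h$, $T^*h$ and the $(r+1)$-jets of $F$
and $\chi$. These depend on at most $N(N+1)+(N+n)\binom{n+r+1}{n}$
parameters. The space of $r$-jets of pairs has dimension
$n(n+1)\binom{n+r}{n}$. If $N<n^2$, the second number is the larger one
for large $r$.
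\end{proof}

\section{Concluding Remarks}

The embedding of two metrics in one flat manifold, with a linear mapping
between them, is possible for every pair of spacetimes. The smallest
dimension is five, and it is eight if the hyper-cone of \cite{S} is kept.
The six-dimensional hyper-cone holds only conformally flat metrics.

Our mapping differs from that of \cite{S}, whose matrix depends on the
proper time along a chosen pair of trajectories. Here one constant matrix
acts on the positions and velocities of the ambient space. It takes curves
of one spacetime to curves of the other, but in general it does not take
geodesics to geodesics. The embeddings are only of class $C^1$, and we
draw no conclusion from them about a physical interaction between the two
metrics.

Three questions remain open. The first is whether Theorem \ref{main} holds
in $C^{1,\beta}$ for some $\beta>0$. The second is whether there is a
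global version beyond weak fields. The third is whether three or more
metrics can share a single hypersurface.

\end{document}
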